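\documentclass[intlimits]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{parskip}
\usepackage{a4wide}

\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\rd}{\mathbb{R}^d}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\de}{\,\frac{d\ep}{\ep}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\Frac}{{\rm frac}}
\newcommand{\var}{{\rm var}}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thms}{Theorem}[subsection]
\newtheorem{lems}[thms]{Lemma}
\theoremstyle{definition}
\newtheorem{rems}[thms]{Remark}

\begin{document}
\title{A short proof of the existence of curvature densities\\ of self-similar sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Rataj and Z\"ahle proved that the rescaled local curvatures of the parallel sets of a self-similar set converge in the logarithmic average, at almost every point, to an explicit constant. We give a shorter proof under the same hypotheses. The local curvatures satisfy a pointwise renewal equation, whose averages are determined by the zero-one law and Fatou's lemma. No ergodic theorem or renewal theorem is quoted. The corresponding results on fractal curvature measures are derived as well.
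\end{abstract}

\section{Introduction}
Curvatures of a self-similar set $F\subset\rd$ are obtained by rescaling those of its parallel sets $F(\ep)$ and letting $\ep\to0$. Winter \cite{Wi08} did this for polyconvex parallel sets, and more singular ones were treated in \cite{Za11} and \cite{WZ13}. These papers rest on the renewal theorem, as does the work of Gatzouras \cite{Ga00} on the Minkowski content. Rataj and Z\"ahle \cite{RZ12} then showed that fractal curvatures exist locally, as average densities at almost all points of $F$. Their method is ergodic, like that of Bedford and Fisher \cite{BF92} for average densities of measures. Bohl and Z\"ahle \cite{BZ13} added normal directions and shortened the passage from densities to measures, but for the densities they follow the proof in \cite{RZ12}. Bohl \cite{Bo12} extended the ergodic method to self-conformal sets.

The proof in \cite{RZ12} cuts the range of scales at a sequence of radii depending on the point. Birkhoff's theorem is applied to the resulting pieces, to their absolute values in order to remove an incomplete last piece, and to two more functions in order to compare the number of pieces with $|\ln\delta|$. This comparison needs Graf's estimate $\int_F|\ln d(x,J^c)|\,\cH^D(dx)<\infty$ for the set $J$ of the open set condition \cite{Gr95}. The case of the surface area needs, in addition, the Kneser property of the parallel volume.

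Here we work with the continuous scale throughout. One step of self-similarity gives a renewal equation at each point. The logarithmic average of any solution of such an equation is found in Lemma \ref{renewal} from a single inequality for running maxima. The normalization $|\ln\delta|$ comes from another solution, the indicator function of $\{\ep<1\}$, which does not involve $J$. So there are no pieces to count and no remainder to estimate, and the results of Birkhoff, Graf and Kneser are not used.

The running maximum is borrowed from Garsia's proof of the maximal ergodic theorem \cite{Ga65}, in the form used to prove Birkhoff's theorem in \cite[Theorem 4.1.2]{KH95}. The point of this note is that, run in the scale variable, that argument is shorter than the reduction to Birkhoff's theorem. The scaling identity for local curvatures is the one from \cite{RZ12}.

Section 2 collects the classical background, and Section 3 contains the theorem and its complete proof. Section 4, which is not needed for that proof, recovers the global results of \cite{RZ12}. Theorem numbers in \cite{RZ12} refer to the arXiv version.

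\section{Basic notions}
\subsection{Self-similar sets}
We write $B(x,t)$ for the closed ball, $|E|$ for the diameter of $E$, and $\omega_d$ for the volume of the unit ball. Let $S_1,\ldots,S_N$ be contracting similarities of $\rd$ with ratios $r_1,\ldots,r_N$, the extreme ones being $r_{\min}$ and $r_{\max}$. Let $F=\bigcup_jF_j$, where $F_j:=S_jF$, be their attractor. Throughout, the {\it strong open set condition} (SOSC) holds for a compact set $J=\overline{\Int J}$:
$$S_jJ\subset J,\qquad S_j(\Int J)\cap S_l(\Int J)=\emptyset\quad(j\ne l),\qquad F\cap\Int J\neq\emptyset .$$
In particular $F\subset J$. Define $D$ and $\lambda$ by
$$\sum_{j=1}^Nr_j^D=1,\qquad \lambda:=\sum_{j=1}^Nr_j^D|\ln r_j| .$$
The following facts are classical \cite{Hu81}. We have $0<\cH^D(F)<\infty$, and the probability measure $\mu:=\cH^D(F)^{-1}\cH^D(F\cap\cdot)$ has support $F$ and satisfies $\mu=\sum_jr_j^D\,\mu\circ S_j^{-1}$. Almost every $x\in F$ has a unique coding sequence $x_1x_2\ldots$, and under $\mu$ its letters are independent with $\mu\{x_1=j\}=r_j^D$. Hence the shift
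$$Tx:=S_{x_1}^{-1}x$$
preserves $\mu$. By Kolmogorov's {\it zero-one law}, a measurable set $E$ with $T^{-1}E=E$ up to a null set has measure $0$ or $1$.

For example, $E=F\cap\Int J$ has positive measure by (SOSC), and $T^{-1}E\subset E$. Since these two sets have the same measure, they agree up to a null set. Thus
\begin{equation}\label{interior}
d(x,J^c)>0\quad\text{for $\mu$-a.a. }x .
\end{equation}

\subsection{Curvature measures of parallel sets}
For compact $K\subset\rd$ put $K(\ep):=\{z:d(z,K)\le\ep\}$. The measure $C_d(K(\ep),\cdot)$ is Lebesgue measure on $K(\ep)$, and $C_{d-1}(K(\ep),\cdot):=\frac12\cH^{d-1}(\partial K(\ep)\cap\cdot)$.

Call $\ep$ {\it regular} for $K$ if $\overline{K(\ep)^c}$ has positive reach and $\partial K(\ep)$ is a Lipschitz manifold. For such $\ep$ and $k\le d-2$, the curvature measure $C_k(K(\ep),\cdot)$ is $(-1)^{d-1-k}$ times Federer's $k$-th curvature measure of $\overline{K(\ep)^c}$, see \cite{Fe59,RZ05}. It is a finite signed measure on $\partial K(\ep)$, with variation $C_k^{\var}(K(\ep),\cdot)$.

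Whenever they are defined, these measures have two standard properties, for all $0\le k\le d$:
\begin{itemize}
\item {\it Scaling}: $C_k(S(K(\ep)),SA)=r^kC_k(K(\ep),A)$ for every similarity $S$ with ratio $r$.
\item {\it Locality}: if two parallel sets coincide in an open set, then so do their curvature measures.
\end{itemize}
We also use the coarea formula \cite[Section 3.2]{Fe69}, applied to the $1$-Lipschitz function $d(\cdot,F)$. For Borel functions $\psi\ge0$ it gives
\begin{equation}\label{coarea}
\int_0^\infty\int_{\partial F(\ep)}\psi\,d\cH^{d-1}\,d\ep\le\int_{\rd}\psi(z)\,dz .
\end{equation}

\section{Local curvatures}
\subsection{Neighborhood nets}
Fix $k\in\{0,\ldots,d\}$. For $k\le d-2$ we assume {\it neighborhood regularity}:
\begin{equation}\label{regular}
\text{Lebesgue almost every $\ep>0$ is regular for $F$.}
\end{equation}
Let $a>1$, $\ep_0>0$ and $b:=\max(2a,\ep_0^{-1}|J|)$. A family of Borel sets $A_F(x,\ep)\subset B(x,a\ep)$, where $x\in F$ and $0<\ep<\ep_0$, is a {\it locally homogeneous neighborhood net} if
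\begin{equation}\label{net}
A_F(x,\ep)=S_jA_F(S_j^{-1}x,\ep/r_j)\quad\text{whenever}\quad x\in F_j\ \text{ and }\ \ep<b^{-1}d(x,(S_jJ)^c).
\end{equation}
The simplest example is $\partial F(\ep)\cap B(x,a\ep)$. For $x$ and $\ep$ as in \eqref{net}, the ball $B(x,2a\ep)$ lies in $\Int S_jJ$. This open set misses $\overline{S_l(\Int J)}\supset F_l$ for $l\ne j$, so
\begin{equation}\label{onepiece}
F\cap B(x,2a\ep)=F_j\cap B(x,2a\ep).
\end{equation}
The rescaled local curvature is
$$\kappa(x,\ep):=\ep^{-k}C_k\big(F(\ep),A_F(x,\ep)\big),$$
with the value $0$ on the null set of $\ep$ where $C_k$ is undefined. As in \cite{RZ12}, it is understood that $\kappa$ is measurable, since the theorem is a statement about its integrals. Finally, let
$$h(x):=b^{-1}d(x,J^c),\qquad h_1(x):=b^{-1}d(x,(S_{x_1}J)^c).$$
Then $h_1(x)=r_{x_1}h(Tx)\le h(x)\le\ep_0$.

\subsection{Existence of the densities -- statement of the main result}
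The following is \cite[Theorem 3.2.1]{RZ12}.

\begin{thms}\label{main}
Let $F$ satisfy (SOSC) with respect to $\Int J$, let $A_F$ be a locally homogeneous neighborhood net, and let $k\in\{0,\ldots,d\}$. For $k\le d-2$ assume \eqref{regular} and
\begin{equation}\label{abs}
\int_F\int_{h_1(y)}^{h(y)}|\kappa(y,\ep)|\de\,\cH^D(dy)<\infty .
\end{equation}
For $k\in\{d-1,d\}$, condition \eqref{abs} holds automatically. In all cases, for $\cH^D$-a.a.\ $x\in F$,
$$\lim_{\delta\to0}\frac1{|\ln\delta|}\int_\delta^{h(x)}\kappa(x,\ep)\de
=D_{C_k^{\Frac}|F}:=\frac1{\lambda\,\cH^D(F)}\int_F\int_{h_1(y)}^{h(y)}\kappa(y,\ep)\de\,\cH^D(dy).$$
\end{thms}

\begin{rems}
The arXiv version of \cite{RZ12} also requires $A_F(x,\ep)\subset\partial F(\ep)$. We do not need this restriction, which would make the case $k=d$ trivial.
\end{rems}

\subsection{A pointwise renewal equation -- proof of the theorem}
For a measurable function $f$ on $F\times(0,\infty)$ and $\delta\ge0$ write
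$$\Delta f(x,\ep):=f(x,\ep)-f(Tx,\ep/r_{x_1}),\qquad \|f\|_\delta:=\int_F\int_\delta^\infty|f(x,\ep)|\de\,\mu(dx).$$
Since $d\ep/\ep$ is invariant under dilations and $\mu$ under $T$,
\begin{equation}\label{shift}
\|f\|_{\delta/r_{\min}}\le\|f-\Delta f\|_\delta\le\|f\|_{\delta/r_{\max}} .
\end{equation}

\begin{lems}\label{renewal}
Suppose that $f$ vanishes for all $\ep$ above some constant and that $\|\Delta f\|_0<\infty$. Then for $\mu$-a.a.\ $x$,
$$\lim_{\delta\to0}\frac1{|\ln\delta|}\int_\delta^\infty f(x,\ep)\de=\frac{m(f)}\lambda,
\qquad\text{where}\quad m(f):=\int_F\int_0^\infty\Delta f(y,\ep)\de\,\mu(dy).$$
\end{lems}

\begin{proof}
By \eqref{shift}, $\|f\|_\delta\le\|\Delta f\|_0+\|f\|_{\delta/r_{\max}}$. Iteration shows that $\|f\|_\delta<\infty$ for every $\delta>0$. So we may put
$$I(x,s):=\int_s^\infty f(x,\ep)\de,\qquad M(x,\delta):=\max_{s\ge\delta}I(x,s).$$
For almost all $x$, the function $I(x,\cdot)$ is continuous on $(0,\infty)$ and vanishes for large $s$. Moreover, $M(\cdot,\delta)$ is $\mu$-integrable, and
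\begin{equation}\label{increment}
I(x,s)-I(Tx,s/r_{x_1})=\int_s^\infty\Delta f(x,\ep)\de .
\end{equation}
The right side is bounded in modulus by the $\mu$-integrable function $G(x):=\int_0^\infty|\Delta f(x,\ep)|\,d\ep/\ep$.

We claim that {\it if $m(f)<0$, then $I(x,\cdot)$ is bounded above for almost all $x$.} By \eqref{increment}, the set where $\sup_sI(x,s)=\infty$ is $T$-invariant up to a null set. If the claim fails, it therefore has full measure. For $x$ in this set, let $s_n\ge1/n$ be a point where the maximum $M(x,1/n)$ is attained. Then $s_n\to0$, because $I(x,s_n)\to\infty$. Since $s_n/r_{x_1}\ge1/n$,
$$M(x,1/n)-M(Tx,1/n)\le I(x,s_n)-I(Tx,s_n/r_{x_1})=\int_{s_n}^\infty\Delta f(x,\ep)\de .$$
The left side has $\mu$-integral zero. The right side is at most $G(x)$ and tends to $\int_0^\infty\Delta f(x,\ep)\,d\ep/\ep$. Fatou's lemma, applied to the left side, gives $0\le m(f)$. This contradiction proves the claim.

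Now let $e(x,\ep):=\one\{\ep<1\}$. Then $\Delta e(x,\ep)=\one\{r_{x_1}\le\ep<1\}$, so $m(e)=\lambda$. For each rational $c>m(f)/\lambda$ the claim applies to $f-ce$. It says that $I(x,\delta)-c|\ln\delta|$ is bounded above on $0<\delta<1$, for almost all $x$. Hence $\limsup_{\delta\to0}I(x,\delta)/|\ln\delta|\le m(f)/\lambda$ almost everywhere. Replacing $f$ by $-f$ gives the lower bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $j=x_1$ and $\ep<h_1(x)$. If $k\le d-2$, let also $\ep$ and $\ep/r_j$ be regular, which excludes only a null set. By \eqref{onepiece}, the sets $F(\ep)$ and $F_j(\ep)=S_j(F(\ep/r_j))$ coincide in the open ball with centre $x$ and radius $(2a-1)\ep$. This ball contains $A_F(x,\ep)$. Locality, \eqref{net} and scaling now give $\kappa(x,\ep)=\kappa(Tx,\ep/r_j)$. Since $h_1(x)=r_jh(Tx)$, it follows that, almost everywhere,
\begin{equation}\label{defect}
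f(x,\ep):=\kappa(x,\ep)\,\one\{\ep<h(x)\}\quad\text{satisfies}\quad\Delta f(x,\ep)=\kappa(x,\ep)\,\one\{h_1(x)\le\ep<h(x)\}.
\end{equation}
Thus \eqref{abs} says that $\|\Delta f\|_0<\infty$, and $m(f)/\lambda=D_{C_k^{\Frac}|F}$. As $h>0$ almost everywhere by \eqref{interior}, the asserted limit is that of Lemma \ref{renewal}.

It remains to check \eqref{abs} for $k\in\{d-1,d\}$. For any $k$,
\begin{equation}\label{criterion}
\|f\|_\delta=O(|\ln\delta|)\ \text{ as }\delta\to0\qquad\text{implies}\qquad\|\Delta f\|_0<\infty .
\end{equation}
Indeed, $|f|=|\Delta f|+|f-\Delta f|$ by \eqref{defect}, so \eqref{shift} gives $\|\Delta f\|_\delta\le\|f\|_\delta-\|f\|_{\delta/r_{\min}}$. Summing over $\delta=r_{\min}^i$ yields $\sum_{i=1}^n\|\Delta f\|_{r_{\min}^i}=O(n)$. The summands increase to $\|\Delta f\|_0$, which is therefore finite.

For $k\in\{d-1,d\}$ we have $\kappa\ge0$, and the hypothesis of \eqref{criterion} follows from
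\begin{equation}\label{volume}
\int_\delta^{\ep_0}\kappa(x,\ep)\de\le a^d\int_{\delta\le|z-x|\le a\ep_0}\frac{dz}{|z-x|^d}=d\,\omega_d\,a^d\ln\frac{a\ep_0}\delta,\qquad x\in F,\ 0<\delta<\ep_0 .
\end{equation}
For $k=d$ this holds because $\kappa\le\omega_da^d$. For $k=d-1$ it follows from \eqref{coarea}, since every $z\in\partial F(\ep)\cap B(x,a\ep)$ satisfies $\ep\le|z-x|\le a\ep$, and hence $\ep^{-d}\le a^d|z-x|^{-d}$.
\end{proof}

\section{From local to global curvatures}
\subsection{A net adapted to Hausdorff measure}
Let $N\ge2$, so that $D>0$. There is a constant $0<c_F\le1$ with $\cH^D(F\cap B(y,t))\ge c_Ft^D$ for $y\in F$ and $t\le|F|$, see \cite{Hu81}. Following \cite{RZ12}, take $\ep_0:=\cH^D(F)^{1/D}$, $a:=2c_F^{-1/D}$ and
\begin{equation}\label{special}
A_F(x,\ep):=\{z\in F(\ep):|x-z|\le\rho(z,\ep)\},\qquad\rho(z,\ep):=\min\{t:\cH^D(F\cap B(z,t))=\ep^D\}.
\end{equation}
For $k\le d-1$, replacing $F(\ep)$ by its boundary here changes none of the curvatures.

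\begin{lems}\label{netlemma}
The sets \eqref{special} form a locally homogeneous neighborhood net, and
\begin{equation}\label{balance}
\cH^D\{x\in F:z\in A_F(x,\ep)\}=\ep^D\quad\text{for }z\in F(\ep),\ 0<\ep<\ep_0 .
\end{equation}
\end{lems}

\begin{proof}
Points are $\mu$-null, and we first show that spheres are too. Otherwise take a sphere $V$ of least dimension with $\mu(V)>0$. Distinct spheres of this dimension meet in null sets. By self-similarity, $\mu(V)$ is an average of the numbers $\mu(S^{-1}V)$, where $S$ runs through the $n$-fold compositions of the $S_j$. So for each $n$ one of the spheres $S^{-1}V$ has measure at least $\mu(V)$. Their radii tend to infinity, so infinitely many of them are distinct. This contradicts $\mu(F)=1$.

Hence $t\mapsto\cH^D(F\cap B(z,t))$ is continuous, $\rho$ is well defined, and \eqref{balance} holds by definition. For $z\in F(\ep)$, the ball $B(z,a\ep)$ contains a ball of radius $c_F^{-1/D}\ep$ centred in $F$. Thus $\rho(z,\ep)\le a\ep$, and
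$$A_F(x,\ep)=\{z\in F(\ep)\cap B(x,a\ep):\cH^D(F\cap B(z,t))<\ep^D\text{ for all }t<|x-z|\}.$$
This description commutes with similarities and depends on $F$ only through $F\cap B(x,2a\ep)$. So \eqref{net} follows from \eqref{onepiece}.
\end{proof}

\subsection{Fractal curvature measures and their densities}
For the net \eqref{special} put
$$U(x):=\sup_{0<\delta<\min(\ep_0,1/2)}\frac1{|\ln\delta|}\int_\delta^{\ep_0}\ep^{-k}C_k^{\var}\big(F(\ep),A_F(x,\ep)\big)\de .$$
As in \cite{RZ12}, the measures $C_k(F(\ep),\cdot)$ are understood to depend measurably on $\ep$.

\begin{thms}\label{global}
For $k\le d-2$ assume \eqref{regular} and $\int_FU\,d\cH^D<\infty$. For $k\in\{d-1,d\}$ the latter holds automatically. Then \eqref{abs} holds for the net \eqref{special}, and in the sense of weak convergence
$$\lim_{\delta\to0}\frac1{|\ln\delta|}\int_\delta^{\ep_0}\ep^{D-k}C_k(F(\ep),\cdot)\de=D_{C_k^{\Frac}|F}\;\cH^D(F\cap\cdot).$$
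In particular, the total masses converge to $D_{C_k^{\Frac}|F}\,\cH^D(F)$.
\end{thms}

\begin{rems}
This contains \cite[Theorems 4.1.1 and 4.2.1]{RZ12}, whose hypotheses make $U$ integrable and bounded, respectively. The use of Fubini's theorem with test functions in the proof below is due to Bohl and Z\"ahle \cite{BZ13}.
\end{rems}

\begin{proof}
For $k\ge d-1$ the function $U$ is bounded by \eqref{volume}. In all cases, \eqref{abs} follows from the integrability of $U$ and \eqref{criterion}. Let $\varphi$ be bounded and continuous. By \eqref{balance} and Fubini's theorem, the integral of $\varphi$ against the averaged measure equals $\int_FQ_\delta\,d\cH^D$, where
$$Q_\delta(x):=\frac1{|\ln\delta|}\int_\delta^{\ep_0}\ep^{-k}\int_{A_F(x,\ep)}\varphi(z)\,C_k(F(\ep),dz)\de .$$
Fix $x$ such that $U(x)<\infty$, $h(x)>0$ and the limit in Theorem \ref{main} holds. Let $0<\eta<h(x)$. The scales $\ep>\eta$ contribute $o(1)$ to $Q_\delta(x)$ as $\delta\to0$. At the other scales, replacing $\varphi(z)$ by $\varphi(x)$ causes an error of at most $U(x)\sup_{|z-x|\le a\eta}|\varphi(z)-\varphi(x)|$. Letting first $\delta\to0$ and then $\eta\to0$, we obtain $Q_\delta(x)\to\varphi(x)D_{C_k^{\Frac}|F}$. Since $|Q_\delta|\le U\sup|\varphi|$ for small $\delta$, dominated convergence completes the proof.
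\end{proof}

\end{document}
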